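\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On EFX Allocations with Banded and Tri-Valued Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of $m$ indivisible goods to $n$ agents with additive utilities that are envy-free up to any good (EFX). They are known to exist when each agent uses only two values, and when each agent's values are within a factor of two of each other. With three values, existence is open.

We prove that an EFX allocation exists, and can be found in polynomial time, for \emph{banded utilities}: each agent $i$ has two numbers $0<c_i\le b_i$, and values every good either at $c_i$ or anywhere in the interval $[b_i,b_i+c_i]$. This class contains both known classes and allows arbitrarily many distinct values. In particular, the result settles all tri-valued instances whose values $a_i>b_i>c_i$ satisfy the triangle inequality $a_i\le b_i+c_i$, such as $\{1,2,3\}$.

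For the values $\{0,1,r\}$, with $r$ an arbitrary integer, we also prove existence under either of two structural conditions. The general tri-valued problem remains open.
\end{abstract}

\section{Introduction}
Fair division asks how to share resources among agents who value them differently. When the resources are indivisible, envy cannot always be avoided, and one looks for the strongest relaxation of envy-freeness that can be guaranteed. This paper studies that question for additive utilities and any number of agents.

\paragraph{Envy-freeness up to any good.}
An allocation is EFX if each agent weakly prefers her own bundle to every proper subset of every other bundle~\cite{CKMPSW}. Whether EFX allocations always exist for additive utilities is a central open problem. The answer is positive for two, three and four agents~\cite{PR,CGM,four}, and it is negative for submodular utilities~\cite{AMM,MS}.

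\paragraph{Utilities with few values.}
Amanatidis et al.~\cite{ABFHV} gave two positive results for any number of agents. EFX allocations exist for \emph{bi-valued} utilities, and they exist for \emph{interval} utilities, where all values of agent $i$ lie in some interval $[x_i,2x_i]$. The two proofs use different algorithms. Jin and Tao~\cite{JT} and, independently, Byrka, Malinka and Ponitka~\cite{BMP} extended the first result to \emph{personalized} bi-valued utilities, where each agent has her own pair of values.

The next case is that of \emph{tri-valued} utilities, with values $a>b>c\ge0$. Jin and Tao point to it as open, and so does the recent paper on four agents~\cite{four}. To our knowledge, the only triples for which exact existence has been shown for all $n$ and $m$ are those with $a\le 2c$, which are interval utilities.

\paragraph{Banded utilities.}
We say that agent $i$'s utility is \emph{banded} if there are numbers $0<c_i\le b_i$ with
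\[
u_i(g)\in\{c_i\}\cup[b_i,\,b_i+c_i]\qquad\text{for every good }g.
\]
The agent has one low value and a band of high values. The band can lie arbitrarily far above the low value, and she can rank the goods inside it in any way. Using a single point of the band gives a personalized bi-valued utility. Taking $b_i=c_i$ gives an interval utility.

\subsection{Our Results}
Our main result is that every instance with banded utilities has an EFX allocation, and that one can be computed in polynomial time (Theorem~\ref{thm:main}). This contains the results of~\cite{JT,BMP} on EFX existence and both results of~\cite{ABFHV}, with a single short proof.

The theorem covers personalized tri-valued utilities whenever $a_i\le b_i+c_i$ for each agent (Corollary~\ref{cor:tri}). Examples are the value sets $\{1,k,k+1\}$ for all $k\ge2$, none of which was covered before. If we scale $a$ to $1$, the tri-valued parameters form the triangle $0\le c<b<1$. The condition $a\le b+c$ describes half of its area, and it places no bound on the ratio $a/c$.

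Our algorithm, \emph{Match\&Price\&Freeze}, combines two earlier ideas. One is the iterated maximum-weight matching of Brustle et al.~\cite{BDNSV}, which they used to bound the subsidies needed for envy-freeness. The other is the freezing of agents in~\cite{ABFHV,JT,BMP}. We let the dual prices of the matchings decide who is frozen, and for how long. The new observation is that these prices bound envy even after one good of a bundle is replaced by any unallocated good. This is what yields exact EFX when an agent has many distinct values.

Our second result concerns the values $\{0,1,r\}$ for an integer $r\ge2$, which are not banded. An EFX allocation exists in each of the following cases (Theorem~\ref{thm:ternary}):
\begin{itemize}
\item no good is worth $r$ to two agents and $0$ to a third;
\item no good is worth $r$ to one agent and $1$ to another.
\end{itemize}
The second case is that of restricted additive utilities with two sizes of goods.

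We do not resolve the tri-valued problem in full. Section~\ref{sec:discussion} shows where our method stops.

\subsection{Related Work}

\paragraph{Existential results.}
EFX allocations exist for additive utilities with a common ranking~\cite{PR}, for monotone utilities with binary marginals~\cite{BSY}, and for two or three types of goods~\cite{GMV,threeA,threeB}. Partial EFX allocations that leave fewer than $n$ goods unallocated always exist~\cite{CKMS}. For restricted additive utilities, where a good has the same value to all agents who value it positively, exact existence is open, and relaxations are known~\cite{ARS}.

\paragraph{Approximation results.}
A $2/3$-approximation of EFX can be computed for tri-valued utilities~\cite{AFS}. For general additive utilities, the best factor we know of is $1/\sqrt2$~\cite{HV}. All guarantees in this paper are exact.

\paragraph{Other related work.}
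Jin and Tao asked whether EFX and Pareto-optimality are compatible for personalized bi-valued utilities. Davidiuk and Ignatiev~\cite{DI} proved that they are, while the two notions are incompatible for general positive additive utilities~\cite{MRT}. For chores, three values already suffice to rule out EFX~\cite{HT}. Bounding envy by differences of payments, as we do in Proposition~\ref{prop:envy}(a), is standard in the work on subsidies~\cite{HS,BDNSV}. No money changes hands in our setting.

\section{Preliminaries}
An instance consists of a set $N$ of $n$ agents, a set $M$ of $m$ goods, and a value $u_i(g)\ge0$ for every agent $i$ and good $g$. Utilities are additive, so $u_i(S)=\sum_{g\in S}u_i(g)$. A \emph{partial allocation} $\mathbf X=(X_1,\dots,X_n)$ consists of disjoint subsets of $M$. It is an \emph{allocation} if these subsets cover $M$.

Given $\mathbf X$ and a set $Z$ of goods, agent $i$ \emph{envies} $Z$ if $u_i(Z)>u_i(X_i)$. She \emph{strongly envies} $Z$ if $u_i(Z\setminus\{g\})>u_i(X_i)$ for some $g\in Z$, where $g$ may have value zero. A partial allocation is \emph{EFX} if no agent strongly envies any bundle. An agent who does not strongly envy $Z$ does not strongly envy any subset of $Z$.

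\begin{lemma}[Normalization]\label{lem:normal}
To find an EFX allocation for banded utilities, we may assume the following for every agent $i$:
\begin{enumerate}
\item[(B1)] $u_i(g)\ge1$ for every good $g$;
\item[(B2)] if $u_i(g)>1$ and $u_i(h)>1$, then $|u_i(g)-u_i(h)|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $u_i$ by $c_i$. This changes none of agent $i$'s comparisons. Each value is then $1$ or lies in $[b_i/c_i,\,b_i/c_i+1]$, and $b_i/c_i\ge1$.
\end{proof}

We also need the equilibrium prices of the assignment market~\cite{SS}.

\begin{definition}[Priced Matching]\label{def:priced}
Let $A$ be a set of agents and $P$ a set of goods with $|P|>|A|$. A \emph{priced matching} consists of distinct goods $g_i\in P$ for $i\in A$ and a \emph{premium} $p(g)\ge0$ for each $g\in P$, such that every unmatched good has premium $0$ and
\begin{equation}\label{eq:price}
u_i(g_i)-p(g_i)\ \ge\ u_i(g)-p(g)\qquad\text{for all }i\in A,\ g\in P.
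\end{equation}
\end{definition}

\begin{lemma}\label{lem:priced}
A priced matching exists and can be computed in polynomial time.
\end{lemma}
\begin{proof}
Maximize $\sum_{i\in A,\,g\in P}u_i(g)x_{ig}$ over $x\ge0$, subject to $\sum_gx_{ig}=1$ for $i\in A$ and $\sum_ix_{ig}\le1$ for $g\in P$. This bipartite matching program has an integral optimum, which defines the goods $g_i$. An optimal dual solution consists of numbers $y_i$ and $p(g)\ge0$ with $y_i+p(g)\ge u_i(g)$. By complementary slackness, $y_i+p(g_i)=u_i(g_i)$, and $p(g)=0$ for unmatched $g$. This gives~\eqref{eq:price}. Both solutions can be found in polynomial time.
\end{proof}

\section{On EFX Allocations with Banded Utilities}\label{sec:banded}
Throughout this section, the utilities satisfy (B1) and (B2).

\subsection{Technical Overview}
The algorithm works in rounds and keeps a \emph{bill} $w_i$ for each agent. A round has three parts.
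\begin{enumerate}
\item \textbf{Freezing step.} In round $t$, agents whose bills exceed $t$ are frozen. The other agents are active.
\item \textbf{Matching step.} Each active agent receives one good, according to a priced matching.
\item \textbf{Pricing step.} Each active agent's bill grows by $1$ plus the premium of her good.
\end{enumerate}
Once there are no more goods than active agents, the remaining goods go to the active agents with the smallest bills.

The bills measure envy: agent $i$ envies agent $j$ by at most $w_j-w_i$. Freezing an agent with a large bill lets the others catch up. The danger is that the frozen agent misses valuable goods in the meantime.

The width of the band removes this danger. The premium an agent pays in a round is at most the drop in the value of her best remaining good. While some good in her band remains, these drops add up to at most $1$, which is not enough to freeze her. So an agent is frozen only when all remaining goods have her lowest value.

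\subsection{Match\&Price\&Freeze Method}
The method is stated as Algorithm~\ref{alg:main}. We call a round \emph{final} if it executes line~\ref{line:final}, and \emph{regular} otherwise. In a regular round with no active agent, only $t$ changes.

\begin{algorithm}[ht]
\caption{Match\&Price\&Freeze$(N,M,\{u_i\}_{i\in N})$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $X_i\leftarrow\emptyset$ and $w_i\leftarrow0$ for all $i\in N$; \ $P\leftarrow M$; \ $t\leftarrow1$
\WHILE{$P\ne\emptyset$}
\STATE $A\leftarrow\{i\in N:w_i\le t\}$
\IF{$|P|\le|A|$}
\STATE Give one good of $P$ to each of the $|P|$ agents of $A$ with the smallest bills, breaking ties arbitrarily, and set $P\leftarrow\emptyset$\label{line:final}
\ELSE
\STATE Compute a priced matching $((g_i)_{i\in A},p)$ for $A$ and $P$
\FORALL{$i\in A$}
\STATE $X_i\leftarrow X_i\cup\{g_i\}$; \ $P\leftarrow P\setminus\{g_i\}$; \ $w_i\leftarrow w_i+1+p(g_i)$
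\ENDFOR
\STATE $t\leftarrow t+1$
\ENDIF
\ENDWHILE
\RETURN $\mathbf X$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Every instance with banded utilities has an EFX allocation. After normalization, Algorithm~\ref{alg:main} finds one in polynomial time.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{corollary}\label{cor:tri}
Suppose that each agent $i$ values every good at $a_i$, $b_i$ or $c_i$, where $c_i<b_i<a_i\le b_i+c_i$. Then an EFX allocation exists and can be computed in polynomial time.
\end{corollary}
\begin{proof}
We have $c_i\ge a_i-b_i>0$, and both $a_i$ and $b_i$ lie in $[b_i,b_i+c_i]$.
\end{proof}

\subsection{Properties of the Bills}
Let $X_i^t$, $w_i^t$ and $P^t$ denote the bundles, the bills and the set of unallocated goods at the start of round $t$. Let
\[
\mu_i^t=\max_{g\in P^t}u_i(g).
\]
This number is at least $1$ and does not increase with $t$. If $t$ is a regular round, we write $g_i^t$ and $p^t$ for its matching and premiums. Such a round leaves a nonempty set $P^{t+1}$, whose goods all have premium $0$. Applying~\eqref{eq:price} to agent $i$'s best good in $P^{t+1}$ gives
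\begin{equation}\label{eq:surplus}
u_i(g_i^t)-p^t(g_i^t)\ \ge\ \mu_i^{t+1}\qquad\text{for every agent $i$ active in round $t$.}
\end{equation}

\begin{proposition}\label{prop:lower}
For every agent $i$ and round $t$, we have $w_i^t\ge t-1$.
\end{proposition}
\begin{proof}
This holds for $t=1$. In a regular round $t$, the bill of an active agent grows by at least $1$, and the bill of a frozen agent already exceeds $t$.
\end{proof}

The next proposition is the only place where (B2) is used.

\begin{proposition}\label{prop:frozen}
If agent $i$ is frozen in round $t$, then she values every good of $P^t$ at exactly $1$.
\end{proposition}
\begin{proof}
We show by induction on $t$ that $\mu_i^t>1$ implies $w_i^t\le t$. Suppose that $\mu_i^t>1$. Then $\mu_i^\tau>1$ for all $\tau<t$, so by induction agent $i$ was active in every earlier round. By~\eqref{eq:surplus}, her premium in round $\tau$ satisfies
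\[
p^\tau(g_i^\tau)\ \le\ u_i(g_i^\tau)-\mu_i^{\tau+1}\ \le\ \mu_i^\tau-\mu_i^{\tau+1}.
\]
Summing over $\tau<t$ gives $w_i^t\le(t-1)+\mu_i^1-\mu_i^t$. Both $\mu_i^1$ and $\mu_i^t$ are values of goods, and both exceed $1$. By (B2) they differ by at most $1$, so $w_i^t\le t$.
\end{proof}

We now bound envy by the bills. Part (b) says that the bound survives when any good of the other bundle is replaced by the best unallocated good.

\begin{proposition}\label{prop:envy}
For every round $t$ and all agents $i$ and $j$, the following hold:
\begin{enumerate}
\item[(a)] $u_i(X_j^t)\le u_i(X_i^t)+w_j^t-w_i^t$;
\item[(b)] $u_i(X_j^t\setminus\{h\})+\mu_i^t\le u_i(X_i^t)+w_j^t-w_i^t$ for every $h\in X_j^t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix agent $i$. For an agent $k$ and a round $\tau<t$, define
\[
s^\tau(k)=\begin{cases}u_i(g_k^\tau)-1-p^\tau(g_k^\tau)&\text{if $k$ is active in round $\tau$},\\[2pt]0&\text{if $k$ is frozen in round $\tau$}.\end{cases}
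\]
Then $u_i(X_k^t)-w_k^t=\sum_{\tau<t}s^\tau(k)$. We claim that, for every $\tau<t$,
\begin{equation}\label{eq:claim}
s^\tau(i)\ge\mu_i^{\tau+1}-1\qquad\text{and}\qquad s^\tau(i)\ge s^\tau(j).
\end{equation}

Suppose first that $i$ is active in round $\tau$. The first inequality is~\eqref{eq:surplus}. If $j$ is active, the second is~\eqref{eq:price}. If $j$ is frozen, the second follows from the first, since $s^\tau(j)=0\le\mu_i^{\tau+1}-1$.

Suppose next that $i$ is frozen in round $\tau$, so that $s^\tau(i)=0$. By Proposition~\ref{prop:frozen}, she values every good of $P^\tau$ at $1$. Hence $\mu_i^{\tau+1}=1$, and $s^\tau(j)$ is either $0$ or $-p^\tau(g_j^\tau)\le0$. This proves~\eqref{eq:claim}.

Summing the second inequality of~\eqref{eq:claim} over $\tau<t$ gives (a). For (b), let $\sigma<t$ be the round in which $j$ received $h$. Then $s^\sigma(j)\le u_i(h)-1$, so the first inequality of~\eqref{eq:claim} gives
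\[
s^\sigma(i)-s^\sigma(j)\ \ge\ \mu_i^{\sigma+1}-u_i(h)\ \ge\ \mu_i^t-u_i(h).
\]
Adding the nonnegative differences of the other rounds, we obtain
\[
\bigl(u_i(X_i^t)-w_i^t\bigr)-\bigl(u_i(X_j^t)-w_j^t\bigr)\ \ge\ \mu_i^t-u_i(h),
\]
which is (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{The algorithm runs in polynomial time.}
Every round with an active agent allocates a good, so there are at most $m$ such rounds. A sequence of rounds with no active agent can be skipped in one step, by setting $t$ to $\lceil\min_iw_i\rceil$. Each remaining round takes polynomial time by Lemma~\ref{lem:priced}. The algorithm stops only when every good is allocated.

\paragraph{The output is EFX.}
Let $\mathbf X$ be the output. Fix distinct agents $i$ and $j$ and a good $h\in X_j$. Let $t$ be the last round in which $j$ receives a good, and let $g$ be that good. Thus $X_j=X_j^t\cup\{g\}$. We first show that
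\begin{equation}\label{eq:trim}
u_i(X_j\setminus\{h\})\ \le\ u_i(X_i^t)+w_j^t-w_i^t.
\end{equation}
If $h=g$, this is Proposition~\ref{prop:envy}(a). If $h\ne g$, it follows from Proposition~\ref{prop:envy}(b), because $u_i(g)\le\mu_i^t$. We now distinguish two cases.

\emph{Case 1: $w_j^t\le w_i^t$.} Then~\eqref{eq:trim} gives $u_i(X_j\setminus\{h\})\le u_i(X_i^t)\le u_i(X_i)$.

\emph{Case 2: $w_j^t>w_i^t$.} Agent $j$ is active in round $t$, so $w_j^t\le t$, and agent $i$ is active as well. Moreover, $i$ receives a good in round $t$. In a regular round, every active agent does. In the final round, $i$ does because her bill is smaller than that of $j$. By (B1), it follows that $u_i(X_i)\ge u_i(X_i^t)+1$. By Proposition~\ref{prop:lower}, we have $w_j^t-w_i^t\le t-(t-1)=1$. Hence~\eqref{eq:trim} gives
\[
u_i(X_j\setminus\{h\})\ \le\ u_i(X_i^t)+1\ \le\ u_i(X_i).
\]

In both cases, $i$ does not strongly envy $X_j$. This proves Theorem~\ref{thm:main}.\qed

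\section{On Tri-Valued Utilities with a Zero Value}\label{sec:ternary}
Theorem~\ref{thm:main} does not apply when the three values are $0$, $1$ and $r$. We give two conditions under which EFX allocations exist for every integer $r$. A good is \emph{contested} if at least two agents value it above $1$.

\begin{theorem}\label{thm:ternary}
Let $r\ge2$ be an integer, and suppose that $u_i(g)\in\{0,1,r\}$ for all $i$ and $g$. An EFX allocation exists if either of the following holds:
\begin{enumerate}
\item[(a)] every contested good has positive value to every agent;
\item[(b)] no good has value $r$ to one agent and value $1$ to another.
\end{enumerate}
\end{theorem}

\subsection{Inserting an Uncontested Good}
Both parts use the following lemma. Its proof adapts the minimal envied subsets of Chaudhury et al.~\cite{CKMS} and the use of weak envy by Bu, Song and Yu~\cite{BSY}.

\begin{lemma}\label{lem:insert}
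Suppose that all values are nonnegative integers. Let $\mathbf X$ be a partial EFX allocation, and let $g$ be an unallocated good that is not contested. There is a partial EFX allocation $\mathbf Y$ with $u_i(Y_i)\ge u_i(X_i)$ for all $i$ that satisfies one of the following:
\begin{enumerate}
\item[(i)] some agent is strictly better off, and each good allocated in $\mathbf X$ but not in $\mathbf Y$ has value $0$ to some agent;
\item[(ii)] $\mathbf Y$ allocates exactly $g$ and the goods allocated in $\mathbf X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an agent $z$ such that all other agents value $g$ at most $1$. Draw an edge $(i,j)$ between distinct agents whenever $u_i(X_j)\ge u_i(X_i)$. If some cycle contains an edge on which this inequality is strict, let each agent of the cycle take the bundle of her successor. The bundles are unchanged and no utility decreases, so the result is EFX and satisfies (i).

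Assume that there is no such cycle. Choose a strongly connected component $C$ that has no entering edge and from which $z$ is reachable, and choose $s\in C$. Nobody envies $X_s$, since a strict edge into $s$ would start in $C$ and so lie on a cycle. Set $Z=X_s\cup\{g\}$. Then
\begin{equation}\label{eq:plusone}
u_i(Z)\le u_i(X_i)+1\qquad\text{for all }i\ne z.
\end{equation}
As long as there are an agent $i\ne z$ and a good $h\in Z$ with $u_i(Z\setminus\{h\})>u_i(X_i)$, delete $h$ from $Z$. By~\eqref{eq:plusone} and integrality, each deleted good has value $0$ to the agent who caused its deletion. At the end, no agent other than $z$ strongly envies $Z$.

Suppose that nobody envies the final set $Z$. Then nothing was deleted, because the agent who caused the last deletion would envy $Z$. Giving $Z$ to $s$ yields (ii).

Otherwise, let $k=z$ if $z$ envies $Z$, and let $k$ be any agent who envies $Z$ if $z$ does not. Agent $k$ is reachable from $s$. This is clear if $k\in\{s,z\}$. For any other $k$, integrality gives $u_k(X_s)\ge u_k(Z)-1\ge u_k(X_k)$, so $(k,s)$ is an edge and $k\in C$.

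Take a simple path from $s$ to $k$. Give $Z$ to $k$, and give every other agent on the path the bundle of her successor. No utility decreases, and that of $k$ increases. The only new bundle is $Z$. No agent other than $z$ strongly envies it, and $z$ either holds it or does not envy it. The result is therefore EFX and satisfies (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ternary}}

\paragraph{Part (a).}
On the contested goods, every value is $1$ or $r$. By Theorem~\ref{thm:main}, or already by~\cite{ABFHV}, these goods have an EFX allocation. Starting from it, apply Lemma~\ref{lem:insert} as long as some good is unallocated. A contested good has value $0$ to nobody, so it never becomes unallocated, and the lemma always applies. Each step increases the sum of the utilities, or keeps that sum and allocates one more good. The process thus ends with an EFX allocation.

\paragraph{Part (b).}
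Let the \emph{size} of a good be $r$ if some agent values it at $r$, and $1$ otherwise. The size of a set is the sum of the sizes of its goods. By assumption, every agent values every good at $0$ or at its size.

Call a partial EFX allocation \emph{optimal} if its utility vector, sorted in nondecreasing order, is lexicographically largest among all partial EFX allocations. Call it \emph{non-wasteful} if each agent values all her own goods positively. In that case her utility equals the size of her bundle. Dropping the goods that are worthless to their owners preserves EFX and all utilities, so a non-wasteful optimal partial allocation exists.

We claim that one of these allocates every good of size $r$. Suppose not. Choose a non-wasteful optimal $\mathbf X$, an unallocated good $g$, and an agent $k$ with $u_k(g)=r$, so that $\lambda=u_k(X_k)$ is as small as possible. Call an agent \emph{poor} if her utility is less than $\lambda$. By the choice of $\lambda$, poor agents value $g$ at $0$.

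\emph{Case 1: $X_k$ contains a good $h$ of size $1$, or no poor agent envies $X_k$.} Set $Z=(X_k\setminus\{h\})\cup\{g\}$ if such an $h$ exists, and $Z=X_k\cup\{g\}$ otherwise. The size of $Z$ exceeds $\lambda$. No poor agent envies $Z$, since $g$ is worthless to her and $\mathbf X$ is EFX.

Give $Z$ to $k$. Then, from each bundle of size greater than $\lambda$, remove goods one at a time for as long as some removal keeps its size above $\lambda$. Now every proper subset of every bundle has size at most $\lambda$, so no agent with utility at least $\lambda$ strongly envies a bundle. Poor agents keep their bundles, and every bundle is a subset of $Z$ or of an old bundle. Hence poor agents do not strongly envy any bundle either. The agents with utility at most $\lambda$ are the same as before, with the same utilities, except that $k$ is no longer among them. This contradicts the optimality of $\mathbf X$.

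\emph{Case 2: all goods of $X_k$ have size $r$, and some poor agent $e$ envies $X_k$.} Then $u_e(h)=r$ for some $h\in X_k$. Replace $h$ by $g$ in $X_k$. No utility changes. A poor agent values the new bundle as she values $X_k\setminus\{h\}$, so she does not envy it. No other agent envies it, since its size is $\lambda$. We obtain a non-wasteful optimal partial allocation in which $h$ is unallocated and has value $r$ to the poor agent $e$. This contradicts the choice of $\lambda$, and the claim follows.

Start from an optimal partial allocation as in the claim. Every unallocated good has size $1$ and is therefore not contested. Apply Lemma~\ref{lem:insert} to these goods one after another. Outcome (i) would contradict optimality, so outcome (ii) occurs each time and optimality is preserved. We end with an EFX allocation.\qed

\section{Discussions and Future Work}\label{sec:discussion}
We have shown that exact EFX survives when the high value of a personalized bi-valued utility is widened to a band. This settles the tri-valued problem for $a\le b+c$. For $a>b+c$ we have only the special cases of Theorem~\ref{thm:ternary}, and the general question remains open.

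Algorithm~\ref{alg:main} can fail for wider bands, as the following instance with values $\{1,3,5\}$ shows.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
item & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
agent 1 & 5 & 3 & 1 & 1 & 1 & 1 & 1\\ \hline
agent 2 & 5 & 1 & 3 & 3 & 3 & 1 & 1\\ \hline
agent 3 & 1 & 1 & 3 & 3 & 3 & 1 & 1\\ \hline
\end{tabular}
\end{center}

In the first round, agents 1, 2 and 3 may receive items 2, 1 and 3, respectively, with premium $2$ on item 1. Agent 2 is then frozen although items 4 and 5 remain, so the conclusion of Proposition~\ref{prop:frozen} fails. Agent 1 may go on to receive items 6 and 7, while agent 3 receives items 4 and 5. Agent 2 ends with utility $5$, and she values agent 3's bundle at $6$ after any removal.

Here it would have been better to give item 1 to agent 1, whose goods of middle value run out first. A solution for all triples may need to choose the winners of contested goods with the later rounds in mind. Two other classes lead to the same difficulty and seem natural to try next: values in $\{0\}\cup[1,2]$, and values in $[1,2]\cup\{a\}$.

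\end{document}
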